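\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}

\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\mH}{m_{H^0}}
\newcommand{\fv}{f_{\rm vis}}
\newcommand{\fe}{f_{\rm eff}}
\newcommand{\qv}{q_{\rm vis}}
\newcommand{\ze}{\zeta_{\rm eq}}
\newcommand{\zb}{\bar\zeta}
\newcommand{\Ye}{Y_{\rm eq}}
\newcommand{\Yt}{Y_{\rm th}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\numberwithin{equation}{section}

\title{Recombination Limits on Cosmic Strings and Dark Matter in the Inert Doublet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We reconsider the Inert Doublet Model with an extra $U(1)$ gauge symmetry, in which decaying cosmic strings are a source of dark matter. The Standard Model particles emitted by the same strings ionise the gas after recombination. We derive analytic bounds on the emitted power, valid through the radiation--matter transition, and compare them with the Planck limit on energy injection using linear response. The resulting limits on the string tension do not depend on the dark matter mass or annihilation rate. For visible decay products we find $G\mu\lesssim1.5\times10^{-17}$ if the strings radiate from cusps through a large Higgs condensate, and $G\mu\lesssim1\times10^{-12}$ if they decay wholly into particles. These are about 400 and 4 times stronger than the limits from nucleosynthesis and diffuse $\gamma$-rays, and correspond to symmetry breaking scales of $3\times10^{10}$ GeV and $7\times10^{12}$ GeV. With equal injection into the visible and inert sectors, cusp emission can supply at most $0.2\%$ of the dark matter at a mass of 500 GeV, while in the second scenario the inert Higgs must be heavier than about 340 GeV. The method also reaches strings with no condensate, and disfavours, by a smaller margin, a band around $G\mu=3\times10^{-18}$.}

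\begin{document}
\maketitle

\section{Introduction}

The density of dark matter is now known to one per cent, $\Omega_{\rm DM}h^2=0.120\pm0.001$ \cite{Planck}, and this number is a severe test of any candidate with electroweak interactions. In the Inert Doublet Model (IDM) \cite{Barbieri,LopezHonorez}, annihilation into gauge bosons is so efficient that freeze-out leaves too little dark matter in the high mass region unless the mass exceeds roughly 530 GeV \cite{Hambye}. Lighter states need another source.

Cosmic strings are a natural possibility, since they form whenever an additional $U(1)'$ gauge symmetry is broken after inflation \cite{Kibble}. Building on \cite{HKW}, Hindmarsh, Kirk, No and West \cite{HKNW} showed that string decays could lower the inert Higgs mass to about 200 GeV, and obtained upper limits on the string tension $\mu$ at four benchmark points. They studied a field theory (FT) scenario, in which the network decays wholly into particles, and a cusp emission (CE) scenario, in which long-lived loops emit gravitational waves and bursts of particles. Their limits are $G\mu\lesssim(3\text{--}7)\times10^{-12}P_{\rm FT}^{-1}$ and $G\mu\lesssim10^{-15}P_{\rm CE}^{-1}$, where $P_{\rm FT}$ and $P_{\rm CE}$ collect network parameters and branching fractions.

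The other limits on visible emission come from Big Bang Nucleosynthesis (BBN) and the diffuse $\gamma$-ray background (DGRB) \cite{MH,LV}. Let $\fv$ be the fraction of the particle energy that goes into Standard Model (SM) states. The strongest such limits we know of are $G\mu\fv\lesssim3.6\times10^{-12}$ in the FT scenario \cite{HK}, and $G\mu\lesssim6\times10^{-15}$ for cusps on strings with a large Higgs condensate \cite{MH}. For strings without a condensate, the DGRB was found to give no constraint with the loop distribution used here \cite{ASV}, although it does constrain distributions with many more small loops \cite{ALS}.

In this work we use the ionisation of the gas after recombination, which is measured by the anisotropies of the cosmic microwave background (CMB). This is a standard probe of decaying and annihilating dark matter \cite{DN,CK,PF,FGLS,Slatyer}, and it was considered in \cite{HKNW} for inert Higgs annihilations. It has been applied to the photons radiated by superconducting strings \cite{TSV,CCA}, and ionisation at cosmic dawn by the radiation of charged cusp products was studied in \cite{LB}. To our knowledge it has not been applied to the cascades produced in the FT and CE scenarios. We will see that it gives the leading limit in both, and that in the CE scenario it lowers the allowed injection rate by three orders of magnitude.

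We recall the model in Section \ref{sec:model}. In Section \ref{sec:strings} we bound the power emitted by the strings, and in Section \ref{sec:relic} the amount of dark matter that they can produce. Section \ref{sec:constraints} contains the CMB constraint and our results, and we conclude in Section \ref{sec:concl}. The inequalities are proved in Appendices \ref{app:strings} and \ref{app:relic}. Appendix \ref{app:delay} contains estimates concerning the deposition of the energy.

\section{The Inert Doublet Model and its $U(1)'$ extension}\label{sec:model}

The IDM contains the SM Higgs doublet $H_1$ and a second doublet $H_2$, which has no expectation value and is the only field odd under a $\mathbb Z_2$ symmetry. Its components are $H^\pm$, $A^0$ and $H^0$, and we take the last to be the dark matter. As in \cite{HKNW}, a complex scalar $\phi$ breaks a $U(1)'$ gauge symmetry at a high scale, $\langle\phi\rangle=v'/\sqrt2$, and couples to both doublets through
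\beq
V\supset\tilde\lambda_1|\phi|^2|H_1|^2+\tilde\lambda_2|\phi|^2|H_2|^2 .
\eeq
The low energy theory is the ordinary IDM together with a network of strings, which emit both SM and inert particles. When quoting values of $v'$ we use the tension at critical coupling, $\mu=\pi v'^2$.

We write $Q$ for the power per unit volume emitted in particles. In the radiation era $Q\propto t^{p-4}$, with $p=1$ (FT) or $p=7/6$ (CE). The visible injection rate is measured by
\beq
\qv=\left.\frac{\fv Q}{\rho H}\right|_{T=\mH},
\eeq
and the corresponding quantity for the inert states is called $q_0$. In \cite{HKNW} the limits on $\qv$ are applied directly to $q_0$, and the ratio of the dark matter mass to its mean energy at emission is set to $r_0=1/2$. We make the same two choices when discussing the relic density. Our limits on $G\mu\fv$ do not use them.

\section{Energy injection from cosmic strings}\label{sec:strings}

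Recombination takes place soon after matter--radiation equality, so we keep both components in the Friedmann equation. With $\zeta=1+z$, let $\rho_r=\rho_{r0}\zeta^4$ be the radiation density and let $H_r=(8\pi G\rho_r/3)^{1/2}=H_{r0}\zeta^2$. The Hubble rate, horizon distance and cosmic time are
\beq\label{background}
H=yH_r,\qquad d_{\rm h}=\frac{2}{(y+1)H_r},\qquad t=\frac{2u}{3H_r},
\eeq
where
\beq\label{yu}
y=\sqrt{1+\ze/\zeta},\qquad u=\frac{y+2}{(y+1)^2}.
\eeq
We take $\ze=3400$, $\rho_{r0}=4.40\times10^{-10}\gev\,{\rm cm}^{-3}$ and $H_{r0}=2.095\times10^{-20}\,{\rm s}^{-1}$. It is convenient to work with
\beq\label{qhat}
\hat q(\zeta)=\frac{Q}{\rho_rH_r}.
\eeq
This reduces to $Q/\rho H$ in the radiation era. Since $\rho_rH_r\propto\zeta^6$, it is exactly constant for $s$-wave annihilation of a frozen-out relic.

\subsection{The field theory scenario}

A network with string separation $\xi$ has energy density $\rho_{\rm d}=\mu/\xi^2$. The Abelian Higgs simulations summarised in \cite{HK} give $\xi\simeq d_{\rm h}/4$ in both the radiation and matter eras, with equation of state $w_{\rm d}=-0.13$ and $-0.15$ respectively. We therefore set $\xi=d_{\rm h}/4$ throughout the transition, and use $w_{\rm d}=-0.13$, which gives the smaller power. Energy conservation and $\dot d_{\rm h}=1+Hd_{\rm h}$ imply
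\beq
Q=-\dot\rho_{\rm d}-3H(1+w_{\rm d})\rho_{\rm d}
=\rho_{\rm d}\left[\frac{2}{d_{\rm h}}-(1+3w_{\rm d})H\right],
\eeq
and inserting (\ref{background}) we obtain
\beq\label{qFT}
\hat q_{\rm FT}=\frac{32\pi}{3}\,G\mu\,(y+1)^2(1-3w_{\rm d}y).
\eeq
The limits $y\to1$ and $y\to\infty$ correspond to $Qt^3/\mu=2.8$ and $0.46$, in agreement with the values $2.8$ and $0.5$ used in \cite{HK}. In the radiation era $\qv=186\,G\mu\fv$.

\subsection{The cusp emission scenario}

A loop of length $\ell$ with cusps shrinks according to \cite{Vachaspati,MH,LV}
\beq\label{shrink}
\frac{d\ell}{dt}=-\Gamma G\mu-\sqrt{\frac{\ell_w}{\ell}},\qquad \ell_w\equiv\frac{\beta^4}{m_h}.
\eeq
The first term describes gravitational radiation, with $\Gamma=50$, and the second describes particle emission. Here $m_h=125\gev$, and $\beta$ is the efficiency parameter of \cite{MH}. A large Higgs condensate, as assumed in \cite{HKNW}, corresponds to $\beta\sim1$. Without a condensate there is still the overlap of the string cores at the cusp, which gives $\ell_w\sim\mu^{-1/2}$ \cite{BPO,ASV}.

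We count only loops born in the radiation era. The number density of those with initial length $\ell_0$ is \cite{BOS,ASV}
\beq\label{loops}
dn=N\,\ell_0^{-5/2}\,d\ell_0,\qquad N=\nu\,(2H_r)^{3/2},
\eeq
with $\nu=0.18$ when the number of relativistic species is constant. They are born at a time of about $10\,\ell_0$, which is negligible compared with the age of the loops that matter. For the tensions we consider, the loops decaying near recombination were born at $T\lesssim20$ MeV, long after friction had ceased. Electron--positron annihilation dilutes them by at most a factor $0.83^{3/4}$ \cite{ASV,HK}, and so at late times we use $\nu=0.15$.

Equation (\ref{shrink}) has no explicit solution for $\ell(t)$. It has been treated by keeping one term at a time \cite{MH,LV}, or by replacing the sum with a solvable interpolation \cite{ASV}. For our purpose it is better to bound the power directly. Let $\ell_d(t)$ be the initial length of a loop that disappears at time $t$. We prove in Appendix \ref{app:power} that, whatever the relative size of the two terms,
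\beq\label{sandwich}
\frac{4\pi}{9\sqrt3}\;\le\;\frac{Q\,\ell_d^2}{\mu N\sqrt{\ell_w}}\;\le\;\frac43,
\eeq
and
\beq\label{ld}
\ell_p\le\ell_d\le\ell_p+\Gamma G\mu\,t,\qquad \ell_p\equiv(3t/2)^{2/3}\ell_w^{1/3}.
\eeq
Both constants in (\ref{sandwich}) are optimal. Combining these inequalities with (\ref{background}) gives
\beq\label{qCE}
\hat q_{\rm CE}\ge
\frac{K\,G\mu}{\left[u^{2/3}(H_r\ell_w)^{1/12}+\frac23\Gamma G\mu\,u\,(H_r\ell_w)^{-1/4}\right]^2},
\qquad K=\frac{8\pi}{3}\,2^{3/2}\,\frac{4\pi}{9\sqrt3}\,\nu=19.1\,\nu .
\eeq
This becomes an equality when gravitational radiation is negligible, as it is at freeze-out for the tensions of interest. There $u=3/4$, $\nu=0.18$ and $H_r=H$, and with 100 relativistic degrees of freedom
\beq\label{qearly}
\qv=1.35\times10^{3}\,G\mu\fv\,\beta^{-2/3}\left(\frac{500\gev}{\mH}\right)^{1/3}.
\eeq

\section{Bounding the relic density in the Inert Doublet Model}\label{sec:relic}

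The total yield $Y$ of the inert states, as a function of $x=\mH/T$, obeys \cite{HKW,HKNW}
\beq\label{BE}
\frac{dY}{dx}=-\frac{A(x)}{x^2}\left(Y^2-\Ye^2\right)+\frac{B}{x^{4-2p}},
\eeq
where
\beq
A(x)=\sqrt{\frac{\pi g_*}{45}}\,\mH M_{\rm Pl}\langle\sigma_{\rm eff}v\rangle,\qquad B=\frac34r_0q_0 .
\eeq
The cross section includes co-annihilations, $M_{\rm Pl}=1.22\times10^{19}\gev$, and we treat the numbers of degrees of freedom as constant. The observed abundance corresponds to $\mH Y(\infty)=4.37\times10^{-10}\gev$.

Equation (\ref{BE}) was solved approximately in \cite{HKW}, and numerically for chosen couplings in \cite{HKNW}. To cover all couplings at once we use two inequalities, proved in Appendix \ref{app:comparison}. Let $\Yt$ be the solution with $B=0$. For any $x_1$, the yield added by the strings satisfies
\beq\label{bound1}
Y(\infty)-\Yt(\infty)\le B\left[\frac{x_1^{2p-3}}{3-2p}+\sup_{x\le x_1}\frac{x^{2p-2}}{2A\Ye}\right].
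\eeq
If $p=1$, and $A(x)\ge A_0$ for all $x\ge x_2$, then also
\beq\label{bound2}
Y(\infty)\le\sqrt{\frac{B}{A_0}}\coth\frac{\sqrt{A_0B}}{x_2}+A_0\int_{x_2}^\infty\frac{\Ye^2}{x^2}\,dx .
\eeq
Both remain true for the mean yield if the particles are deposited unevenly, because the mean of $Y^2$ is never less than the square of the mean.

The gauge interactions supply a value of $A_0$. At leading order in $1/x$ and in the ratio of the electroweak scale to $\mH$, we show in Appendix \ref{app:floor} that
\beq\label{floor}
\langle\sigma_{\rm eff}v\rangle\ge\frac{3g^4+6g^2g'^2+g'^4}{512\pi\mH^2}=\frac{5.4\times10^{-4}}{\mH^2},
\eeq
for any quartic couplings and any relative populations of the inert states. The right hand side is the familiar pure gauge cross section \cite{Hambye}, evaluated at $g^2=0.42$ and $g'^2=0.128$. For $g_*=80$ it gives $A_0=1.56\times10^{16}\gev/\mH$.

\section{Constraints from recombination}\label{sec:constraints}

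\subsection{The Planck limit for a general injection history}

Annihilating dark matter injects a power $\rho_{\rm DM}^2\langle\sigma v\rangle/m$ per unit volume. Planck temperature, polarisation and lensing data, with baryon acoustic oscillations, require \cite{Planck}
\beq\label{pann}
p_{\rm ann}\equiv\fe\frac{\langle\sigma v\rangle}{m}<3.2\times10^{-28}\,{\rm cm^3\,s^{-1}\,GeV^{-1}}
\eeq
at 95\% CL, where $\fe$ is the deposition efficiency. Planck remains the most constraining data set for this parameter \cite{SPT}.

We need two results of \cite{Slatyer} (see also \cite{FGLS}). First, a deposited power $Q_{\rm dep}(\zeta)$ produces the signal
\beq\label{weight}
p_{\rm ann}=\int d\ln\zeta\;W(\zeta)\,\frac{Q_{\rm dep}(\zeta)}{\rho_{\rm DM}^2(\zeta)},
\eeq
where the weighting function $W$ has unit integral and peaks near $\zeta=600$. Second, $\fe\simeq0.4$ for high energy photons and electrons, while the cross section limits quoted there for quarks, $W$, $Z$ and Higgs bosons correspond to $\fe\simeq0.14$--$0.2$. We use $\fe=0.15$ as our reference value.

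For a history other than annihilation, (\ref{weight}) is the component of the CMB perturbation along the annihilation template. To linear order this is what a fit for $p_{\rm ann}$ measures, so (\ref{pann}) still applies. We make no use of the information in the other components.

For a given spectrum of decay products, $Q_{\rm dep}$ is a linear functional of the power $\fv Q$ injected at earlier times, with a non-negative kernel. Treating $W$ as non-negative and exchanging the order of integration in (\ref{weight}), we have
\beq
p_{\rm ann}=\frac{\rho_{r0}H_{r0}}{\rho_{\rm DM,0}^2}\,\fv\int d\zeta\,k(\zeta)\,\hat q(\zeta),\qquad k\ge0 .
\eeq
A constant $\hat q$ must reproduce the definition in (\ref{pann}), which fixes $\int k\,d\zeta=\fe$. Thus $k/\fe$ is a probability distribution for the redshift of injection. Denoting its averages by angle brackets, and using $\rho_{\rm DM,0}=1.264\times10^{-6}\gev\,{\rm cm}^{-3}$, the constraint becomes $\fv\fe\langle\hat q\rangle<5.54\times10^{-11}$, or
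\beq\label{master}
F\,\langle\hat q\rangle<3.7\times10^{-10},\qquad F\equiv\fv\,\frac{\fe}{0.15}.
\eeq

\subsection{Reduction to the mean redshift of injection}

The shape of $k$ is not needed. Suppose only that $\langle\zeta\rangle\le\zb$ for some number $\zb$. We prove in Appendix \ref{app:jensen} that
\beq\label{jensen}
\langle\hat q_{\rm FT}\rangle\ge\hat q_{\rm FT}(\zb),\qquad\quad
\langle\hat q_{\rm CE}\rangle\ge\frac{K\,G\mu}{\left[C(\zb)\,\beta^{1/3}+D\,G\mu/\beta\right]^2},
\eeq
where
\beq\label{CD}
C(\zeta)=u^{2/3}\left(\frac{H_r}{m_h}\right)^{1/12},\qquad
D=\frac23\Gamma\left(\frac{m_h}{H_{r0}\ze^2}\right)^{1/4}=1.76\times10^{11}.
\eeq

Energy deposited at $\zeta\simeq600$ may have been injected considerably earlier, because the gas is nearly transparent to hard photons. In Appendix \ref{app:delay} we estimate that even the slowest component of a cascade has $\langle\zeta\rangle\lesssim1800$, and we adopt $\zb=2000$. Then $y=1.643$, $u=0.521$, and
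\beq\label{pivot}
\hat q_{\rm FT}(\zb)=384\,G\mu,\qquad C(\zb)=3.40\times10^{-4},\qquad K=2.87 .
\eeq
Since $\zb$ is an estimate, we also give results for $\zb=1000$ and $5000$ in Table \ref{tab:zbar}.

\begin{table}[t]
\centering
\renewcommand*{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$\zb$ & FT: limit on $G\mu$ & CE, $\beta=1$: limit on $G\mu$ & No condensate: band in $G\mu$\\ \hline
1000 & $6.3\times10^{-13}$ & $9.2\times10^{-18}$ & $(0.7\text{--}9.3)\times10^{-18}$\\ \hline
2000 & $9.6\times10^{-13}$ & $1.5\times10^{-17}$ & $(1.2\text{--}7.9)\times10^{-18}$\\ \hline
5000 & $1.4\times10^{-12}$ & $2.6\times10^{-17}$ & $(3.1\text{--}4.7)\times10^{-18}$\\ \hline
\end{tabular}
\caption{Upper limits on the tension, and the band disfavoured for strings without a condensate, for three values of the bound $\zb$ on the mean redshift of injection. All entries have $F=1$.}
\label{tab:zbar}
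\end{table}

\subsection{Results}

\subsubsection{The string tension}

In the FT scenario, (\ref{master})--(\ref{pivot}) give
\beq\label{resFT}
G\mu<9.6\times10^{-13}\,F^{-1},\qquad \qv<1.8\times10^{-10}\,\frac{0.15}{\fe}.
\eeq
The limit on the injection rate is 5 to 11 times stronger than the benchmark limits $q_0\lesssim(0.9\text{--}2)\times10^{-9}$ of \cite{HKNW}, and the limit on the tension is 3.7 times stronger than that of \cite{HK}. Some improvement remains with no information about $\zb$ at all: letting $\zb\to\infty$ gives $G\mu<2.0\times10^{-12}F^{-1}$.

In the CE scenario, (\ref{master}) and (\ref{jensen}) give a quadratic inequality for $\sqrt{G\mu}$. Its solution shows that the range
\beq\label{band}
1.49\times10^{-17}\,\frac{\beta^{2/3}}{F\theta^2}<G\mu<2.49\times10^{-13}\,\beta^2F\theta^2
\eeq
is excluded, where
\beq
\theta=\frac12\left(1+\sqrt{1-\frac{0.031}{F\beta^{2/3}}}\right),
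\eeq
provided that $\theta$ is real. The range has an upper end because heavy strings lose most of their energy to gravitational waves.

For a large condensate, the tensions above this range are already ruled out. With $\beta=\fv=1$, the more conservative deuterium bound of \cite{MH} excludes $2\times10^{-14}\lesssim G\mu\lesssim6\times10^{-10}$, and pulsar timing excludes $G\mu\gtrsim10^{-10}$ (see \cite{HK} and references therein). The three ranges overlap. They still do at $\fv=1/2$, where (\ref{band}) ends at $1.2\times10^{-13}$ and the BBN range runs from $4\times10^{-14}$ to $3\times10^{-10}$. For $\beta\simeq1$ and $\fv\gtrsim1/2$ we therefore have the upper limits
\beq\label{resCE}
G\mu\lesssim1.5\times10^{-17}\,\frac{\beta^{2/3}}{F},\qquad
\qv\lesssim2.1\times10^{-14}\,\frac{0.15}{\fe}\left(\frac{500\gev}{\mH}\right)^{1/3},
\eeq
where we have used (\ref{qearly}).

The first of these is 400 times stronger than the best limit in \cite{MH}. The comparison with \cite{HKNW} is best made through the injection rate, since $P_{\rm CE}$ contains a factor $\nu$. The limit there is $\qv\lesssim4\times10^{-11}(100\gev/\mH)^{1/3}$, which (\ref{resCE}) improves by a factor of about $10^3$ at every mass. The gain has two sources. The CMB tolerates a value of $\hat q$ some 13 times smaller than BBN does at $t=400$ s, and $\hat q_{\rm CE}$ grows by a factor of 80 between that time and $\zeta=2000$. Table \ref{tab:compare} collects the comparisons.

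\begin{table}[t]
\centering
\renewcommand*{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{FT} & \multicolumn{2}{c|}{CE}\\ \cline{2-5}
 & Previous & This work & Previous & This work\\ \hline
$q_0$ & $(0.9\text{--}2)\times10^{-9}$ \cite{HKNW} & $1.8\times10^{-10}$ & $2\times10^{-11}$ \cite{HKNW} & $2\times10^{-14}$\\ \hline
$G\mu$ & $3.6\times10^{-12}$ \cite{HK} & $9.6\times10^{-13}$ & $6\times10^{-15}$ \cite{MH} & $1.5\times10^{-17}$\\ \hline
$v'/{\rm GeV}$ & $1.3\times10^{13}$ & $7\times10^{12}$ & $5\times10^{11}$ & $3\times10^{10}$\\ \hline
\end{tabular}
\caption{Upper limits for $\zb=2000$, $\fe=0.15$ and $\beta=1$. The first row assumes $q_0=\qv$, with $\mH=500$ GeV in the CE case. The other rows are normalised to $\fv=1$, and all values of $v'$ follow from $\mu=\pi v'^2$.}
\label{tab:compare}
\end{table}

\subsubsection{The dark matter mass}

We now set $q_0=\qv$, $r_0=1/2$ and $\fe=0.15$. In the CE scenario we apply (\ref{bound1}) with $x_1=20$. For $\mH\le10$ TeV and $x\le20$ we have $A\Ye\gtrsim250$, so the supremum contributes less than $0.006$ and the bracket is at most $0.21$. With (\ref{resCE}), the fraction of the dark matter due to the strings is
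\beq\label{fraction}
\frac{\Omega-\Omega_{\rm th}}{\Omega_{\rm DM}}\lesssim2\times10^{-3}\left(\frac{\mH}{500\gev}\right)^{2/3}.
\eeq
Thus cusp emission cannot appreciably widen the parameter space of the IDM. Since $\Omega_{\rm th}$ is roughly proportional to $\mH^2$, the four CE mass ranges of \cite{HKNW}, which are 170 to 350 GeV wide, each shrink to within about 2 GeV of the freeze-out value. The bound is proportional to $r_0q_0/\qv$, so a contribution of order one would require the inert injection to exceed the visible one by two orders of magnitude.

In the FT scenario, (\ref{resFT}) gives $B\le6.75\times10^{-11}$, and we apply (\ref{bound2}) with $x_2=28$. For four inert states and 80 entropy degrees of freedom, $\Ye\le7.75\times10^{-3}x^{3/2}e^{-x}$ at $x\ge28$, so the last term of (\ref{bound2}) is at most $4.1\times10^{-28}A_0$. Since $A_0\propto1/\mH$, the resulting bound on $\mH Y(\infty)$ increases with mass. At $\mH=340\gev$ we have $A_0=4.58\times10^{13}$ and
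\beq
\mH Y(\infty)\le340\gev\times\left(1.214\coth1.986+0.019\right)\times10^{-12}=4.35\times10^{-10}\gev,
\eeq
which is just below the observed value. In the high mass region the inert Higgs can therefore be all of the dark matter only if
\beq\label{massfloor}
\mH\gtrsim340\gev .
\eeq
This has the accuracy of the leading order cross section (\ref{floor}), and it uses no model of a galactic halo. As a check, the same calculation with $B=0$ gives $\mH\gtrsim490\gev$, a little below the numerical freeze-out values of 530--550 GeV \cite{Hambye,HKNW}, as it should be.

\subsubsection{Strings without a condensate}

A large condensate forms only for some values of the portal couplings \cite{MH,LV}. In its absence we take $\ell_w=\mu^{-1/2}$, as in \cite{ASV}, so that $\beta^4=m_h/\sqrt\mu$. Writing $\mu_{18}=G\mu/10^{-18}$, we find from (\ref{jensen}) that (\ref{master}) is violated when
\beq
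0.834\,\mu_{18}^{-13/24}+0.199\,\mu_{18}^{5/8}<\sqrt F .
\eeq
The left hand side has a minimum of $0.856$ at $\mu_{18}=3.0$, so there is an excluded band whenever $\fv\fe>0.11$. For $F=1$ it contains
\beq\label{core}
1.2\times10^{-18}\le G\mu\le7.9\times10^{-18},
\eeq
corresponding to $v'\simeq(0.8\text{--}1.9)\times10^{10}\gev$. If all the emitted energy becomes electromagnetic, as assumed for the DGRB in \cite{ASV}, then $\fe\simeq0.4$ and the band extends from $3.3\times10^{-19}$ to $2.4\times10^{-17}$. Under that assumption the DGRB excludes no tension at all \cite{ASV}.

This result is not specific to the IDM, and the threshold in $\fv\fe$ varies only as $(\ell_w\sqrt\mu)^{-1/7}$. It is nevertheless less secure than (\ref{resCE}). Our lower bound on the signal exceeds the Planck limit by at most a factor $1.4F$, and the band would be lost if, for example, only a minority of loops had cusps.

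\section{Conclusion}\label{sec:concl}

We have shown that ionisation after recombination limits the visible emission from cosmic strings more strongly than BBN or the DGRB. For cusp emission with a large Higgs condensate, the upper limit on the $U(1)'$ breaking scale falls to about $3\times10^{10}\gev$, and the strings can make only a negligible part of the inert doublet dark matter. In the field theory scenario the limit is about $7\times10^{12}\gev$, and dark matter masses below about 340 GeV are no longer attainable in the high mass region. None of these statements is tied to a benchmark point.

The inequalities for the power, its average and the yield are exact for the equations which define the two scenarios. The numerical limits also rely on the linear response of the CMB and on the estimates of Appendix \ref{app:delay}. We have not carried out a likelihood analysis, and Table \ref{tab:zbar} indicates that one could move the upper limits by a factor of up to about two. Like the BBN and DGRB limits, ours apply to $G\mu\fv$. In the FT scenario the dark matter limits of \cite{HKNW} remain the stronger ones if $\qv/q_0\lesssim0.1$--$0.2$.

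A full calculation would be most valuable for strings without a condensate. There the CMB is already sensitive to symmetry breaking near $10^{10}\gev$, and a modest gain in precision would decide the status of the band (\ref{core}).

\appendix

\section{Inequalities for the energy injection rate}\label{app:strings}

\subsection{The power from loops with cusps}\label{app:power}

By (\ref{shrink}), a loop of length $\ell$ has a remaining lifetime
\beq
\tau(\ell)=\int_0^\ell\frac{d\ell'}{\Gamma G\mu+\sqrt{\ell_w/\ell'}} .
\eeq
Since $\tau(\ell_d)=t$, the length $\ell$ at time $t$ of a loop born with $\ell_0>\ell_d$ is determined by
\beq\label{tausum}
\tau(\ell)+\tau(\ell_d)=\tau(\ell_0),
\eeq
and the power in particles is
\beq\label{Qint}
Q=\mu N\int_{\ell_d}^\infty d\ell_0\,\ell_0^{-5/2}\sqrt{\ell_w/\ell}.
\eeq
The integral is dominated by $\ell_0\sim\ell_d$, far below the size of the largest loops.

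The derivative $d\tau/d\ell$ increases with $\ell$, while
\beq
\frac{d\tau}{d(\ell^{3/2})}=\frac{2/3}{\Gamma G\mu\sqrt\ell+\sqrt{\ell_w}}
\eeq
decreases. Hence $\tau$ is convex in $\ell$ and concave in $\ell^{3/2}$. As $\tau(0)=0$, it is superadditive in the first variable and subadditive in the second, and (\ref{tausum}) gives
\beq
\tau\big((\ell^{3/2}+\ell_d^{3/2})^{2/3}\big)\le\tau(\ell_0)\le\tau(\ell+\ell_d).
\eeq
Because $\tau$ is increasing, it follows that
\beq\label{lbounds}
\ell_0-\ell_d\le\ell\le\big(\ell_0^{3/2}-\ell_d^{3/2}\big)^{2/3}.
\eeq
We insert these bounds in (\ref{Qint}) and put $\ell_0=\ell_d\,r$. The two integrals are
\begin{align}
\int_1^\infty\frac{dr}{r^{5/2}(r^{3/2}-1)^{1/3}}&=\frac23\int_0^1db\,b^{1/3}(1-b)^{-1/3}=\frac{4\pi}{9\sqrt3},\\
\int_1^\infty\frac{dr}{r^{5/2}(r-1)^{1/2}}&=\int_0^1db\,b\,(1-b)^{-1/2}=\frac43,
\end{align}
with $b=r^{-3/2}$ and $b=1/r$ respectively. This proves (\ref{sandwich}). The upper bound in (\ref{lbounds}) is attained when gravitational radiation is absent, and the lower bound is approached when it dominates, so neither constant can be improved.

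The length $\ell_p$ is the value of $\ell_d$ at $\Gamma=0$. Gravitational radiation shortens the lifetime, so $\ell_d\ge\ell_p$. Differentiating $\tau(\ell_d)=t$, we then find
\beq
\dot\ell_d=\Gamma G\mu+\sqrt{\ell_w/\ell_d}\le\Gamma G\mu+\sqrt{\ell_w/\ell_p}=\Gamma G\mu+\dot\ell_p ,
\eeq
and integration from $t=0$ gives (\ref{ld}).

\subsection{Averaging over redshift}\label{app:jensen}

From (\ref{yu}) we have $\zeta=\ze/(y^2-1)$, and so
\beq
\frac{dy}{d\zeta}=-\frac{(y^2-1)^2}{2\ze\,y},\qquad
\frac{du}{d\zeta}=\frac{y+3}{2\ze}\cdot\frac{y-1}{y}\cdot\frac{y-1}{y+1}.
\eeq
The magnitudes of both derivatives increase with $y>1$, and hence decrease with $\zeta$. Thus $y(\zeta)$ is decreasing and convex, and $u(\zeta)$ is increasing and concave.

For $w_{\rm d}\le0$, the rate (\ref{qFT}) is a polynomial in $y$ with non-negative coefficients. It is therefore decreasing and convex in $\zeta$, and Jensen's inequality gives
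\beq
\langle\hat q_{\rm FT}\rangle\ge\hat q_{\rm FT}(\langle\zeta\rangle)\ge\hat q_{\rm FT}(\zb).
\eeq

For the CE scenario, note that
\beq
\frac{\ze}{\zeta}\,u^2=\frac{(y-1)(y+2)^2}{(y+1)^3}=1-\frac{3y+5}{(y+1)^3}<1 .
\eeq
Hence $uH_r^{-1/4}<(H_{r0}\ze^2)^{-1/4}$, and the bracket in (\ref{qCE}) is at most $X(\zeta)=C(\zeta)\beta^{1/3}+DG\mu/\beta$. The function $C\propto u^{2/3}\zeta^{1/6}$ is a weighted geometric mean of the positive concave functions $u$, $\zeta$ and $1$, so it is concave. It is also increasing. Applying Jensen's inequality first to $X^{-2}$ and then to $C$, we obtain
\beq
\langle X^{-2}\rangle\ge\langle X\rangle^{-2}\ge X(\zb)^{-2},
\eeq
which completes the proof of (\ref{jensen}).

\section{Inequalities for the relic density}\label{app:relic}

\subsection{Comparison solutions of the Boltzmann equation}\label{app:comparison}

We start $Y$ and $\Yt$ in equilibrium. Since $\Ye$ decreases with $x$, it is a subsolution of (\ref{BE}) with $B=0$, and the comparison principle gives $Y\ge\Yt\ge\Ye$. The difference $\Delta=Y-\Yt$ therefore obeys
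\beq
\frac{d\Delta}{dx}=\frac{B}{x^{4-2p}}-\frac{A}{x^2}(Y+\Yt)\Delta\le\frac{B}{x^{4-2p}}-\frac{2A\Ye}{x^2}\Delta .
\eeq
It starts from zero and cannot increase while it exceeds $Bx^{2p-2}/(2A\Ye)$. So $\Delta(x_1)$ is at most the supremum of this quantity over $x\le x_1$. For $x>x_1$ we drop the negative term and integrate, which gives (\ref{bound1}).

For $p=1$ and $x>x_2$, define
\beq
V(x)=\sqrt{\frac{B}{A_0}}\coth\left[\sqrt{A_0B}\left(\frac1{x_2}-\frac1x\right)\right],\qquad
U(x)=V(x)+A_0\int_{x_2}^x\frac{\Ye^2}{x'^2}\,dx'.
\eeq
Then $x^2V'=B-A_0V^2$, and since $U\ge V>0$,
\beq
x^2U'\ge B-A_0(U^2-\Ye^2).
\eeq
The yield satisfies the opposite inequality, because $A\ge A_0$ and $Y\ge\Ye$. As $U\to\infty$ for $x\to x_2$, we have $Y\le U$ for all $x>x_2$. Letting $x\to\infty$ gives (\ref{bound2}).

\subsection{The smallest annihilation cross section}\label{app:floor}

Distinct final states add in the cross section, so it is enough to keep pairs of transverse gauge bosons. For two scalars at rest the $t$- and $u$-channel graphs vanish for these polarisations, and $s$-channel gauge boson exchange vanishes with the relative momentum. Higgs exchange is of relative order $\lambda v^2/\mH^2$, where $\lambda$ is a quartic coupling and $v=246\gev$. At leading order only the contact vertex remains, and for the four real components of $H_2$
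\beq
\sigma_{ij}v=\frac{1}{32\pi\mH^2}\sum_{a,b}\left|\{T^a,T^b\}_{ij}\right|^2 .
\eeq
Here the $T^a$ are the generators $g\sigma^a/2$ and $g'/2$, written in the real basis. Their non-zero anticommutators are $g^2\delta^{ab}/2$, $g'^2/2$ and $gg'\sigma^a/2$. It follows that $128\pi\mH^2\sigma_{ij}v$ equals $c_1=3g^4+2g^2g'^2+g'^4$ for $i=j$, equals $c_2=2g^2g'^2$ for one neutral and one charged component, and vanishes otherwise.

Let $w_i$ be the fractional populations, with neutral and charged totals $w_n+w_c=1$. States with appreciable populations differ in mass by a fraction of order $1/x$. Using $\sum_iw_i^2\ge(w_n^2+w_c^2)/2$, then $c_1>2c_2$ and $w_nw_c\le1/4$, we find
\beq
128\pi\mH^2\langle\sigma_{\rm eff}v\rangle\ge c_1\sum_iw_i^2+2c_2w_nw_c
\ge\frac{c_1}{2}-(c_1-2c_2)w_nw_c\ge\frac{c_1+2c_2}{4},
\eeq
which is (\ref{floor}).

\section{Deposition of the injected energy}\label{app:delay}

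This appendix gives physical estimates, not proofs, in support of three assumptions made in Section \ref{sec:constraints}.

The first is that $\langle\zeta\rangle\le2000$. Electrons cool on the CMB almost at once, so any delay is due to photons. Pair production on the gas, Compton scattering and photoionisation together give photons an energy loss cross section of at least $\sigma\simeq2\times10^{-26}\,{\rm cm}^2$ per hydrogen atom \cite{ZS,SPF}. With $n_{H0}=1.9\times10^{-7}\,{\rm cm}^{-3}$, one mean free path spans at most
\beq
\Delta\zeta=\frac{H_{r0}\,y}{n_{H0}\,\sigma}\simeq185\,y .
\eeq
The slowest route to deposition has about three such steps. A photon of tens of GeV makes a pair, which upscatters CMB photons to a few hundred MeV. These make pairs which produce hard X-rays, and the X-rays are then absorbed. Working back from $\zeta=600$, and using the largest value of $y$ in each step, we reach $\zeta\simeq1080$, $1450$ and $1790$. Softer decay products need fewer steps. Long delays are further disfavoured by the redshifting of the photon energy.

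The second assumption is that $\fe$ does not fall at the very high energies of the particles emitted from cusps. The efficiencies in \cite{Slatyer} are computed up to 10 TeV, and are expected to persist above this because a fast cascade on the CMB erases the initial energy. Although ordinary pair production becomes slow at extreme energies, double pair production has a constant cross section of $6.45\,\mu$b \cite{DK}, which gives a rate of about $10^6H$ at $\zeta=600$. The DGRB limits of \cite{MH,ASV,HK} assume the same degradation in a far more dilute universe. We have ignored any energy returned to the cascade by interactions of the neutrinos, which would strengthen our limits.

The third assumption is that the deposition is approximately uniform. In the CE scenario the number of loops per Hubble volume is of order $(t/\ell_d)^{3/2}$, which is enormous. In the FT scenario the string separation at $\zeta=600$ is $0.36\,H^{-1}$, while the mean free path of a hard photon is about $0.8\,H^{-1}$.

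\end{document}
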